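\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\fg}{{\mathfrak{g}}}
\newcommand{\Gsc}{G_{\mathrm{sc}}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Gram{\operatorname{Gram}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}


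\title[Unipotently supported virtual characters]{On the unipotently
supported virtual characters of a finite reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a finite field $\F_q$ of
characteristic $p$. We prove Kawanaka's conjecture in full: if $p$ is good
for $G$, the generalized Gelfand--Graev characters are a $\Z$-basis of the
module of unipotently supported virtual characters of $G(\F_q)$, with no
condition on $q$ or on the center of $G$. We also show that good
characteristic is the exact range of this result. For every $p$, the virtual
characters having the two vanishing properties of a generalized
Gelfand--Graev character generate a submodule of $p$-power index, and this
index is $1$ if and only if $p$ is good.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
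\section{Introduction} \label{sec1}

Let $G$ be a connected reductive algebraic group in characteristic $p>0$
and let $F$ be the Frobenius map of an $\F_q$-rational structure on $G$.
The virtual characters of the finite group $G^F$ which vanish on all
non-unipotent elements form a free $\Z$-module $\Lambda$, whose rank is the
number of unipotent classes of $G^F$. When $p$ is good for $G$, Kawanaka
\cite{K1}, \cite{K2} attaches to each of these classes a {\em generalized
Gelfand--Graev representation} (GGGR). He conjectured that the characters of
these representations are a $\Z$-basis of $\Lambda$.

Kawanaka \cite[Theorem~2.4.3]{K3} settled the groups of type $A_n$ and of
exceptional type with a connected center. Geck and H\'ezard
\cite[Theorem~4.5]{GH} proved the conjecture whenever the center is connected
and $p,q$ are large. Taylor \cite{T13} extended their method, again for large
$p,q$, to simple groups other than spin and half-spin groups. These last two
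proofs find irreducible characters whose multiplicities in the GGGR's form a
unitriangular matrix, and they depend on a case-by-case study of families of
characters. The conditions on $p,q$ come from Lusztig's work \cite{L92}, whose
formula for the character of a GGGR was later extended to small good primes
by Taylor \cite{T16}. That extension does not by itself deal with spin
groups, or with general reductive groups with a disconnected center.

In Theorem~\ref{main} we prove the conjecture for all $G$, all good $p$ and
all $q$. No irreducible characters of $G^F$ are constructed. We compare two
determinants instead. By Brauer's induction theorem, the discriminant of
$\Lambda$ is divisible by the product of the $p'$-parts of the centralizer
orders of the unipotent classes (Section~2). Using the orthogonality of
generalized Green functions (Section~3) and the formula of Lusztig and Taylor,
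we show in Section~4 that the Gram determinant of the GGGR's is exactly this
product, for a class of groups to which the general case reduces.

Section~5 is concerned with arbitrary $p$. Geck and H\'ezard
\cite[Proposition~4.6]{GH} characterize the GGGR's attached to a unipotent
class $\cO$ by their degree and by two vanishing properties. These two
properties define a submodule $\Lambda_\cO\subseteq\Lambda$ in any
characteristic. We show in Theorem~\ref{allp} that the sum of the
$\Lambda_\cO$ is direct and has $p$-power index in $\Lambda$, and that it
equals $\Lambda$ precisely when $p$ is good. So, however GGGR's are defined in
bad characteristic (see \cite{G21} for this problem), they cannot both have
these properties and generate $\Lambda$. The obstruction disappears once $p$
is inverted.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Virtual characters supported on $p$-elements} \label{sec2}

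In this section $K$ is any finite group, $S$ is a Sylow $p$-subgroup, and
$u_1,\ldots,u_n$ represent the conjugacy classes of $p$-elements of $K$. Let
$\Lambda(K)$ be the group of virtual characters which vanish outside the
$p$-elements. Class functions take complex values, $\langle\;,\;\rangle$ is
the usual hermitian product, and $\Gram(f_i)=\det(\langle f_i,f_j\rangle)$
for a finite family $(f_i)$. The arguments below follow Brauer's treatment of
the Cartan determinant; see \cite{KOR} for Cartan matrices relative to other
unions of classes.

\begin{lem} \label{brauer}
{\rm (a)} The elements of $\Lambda(K)$ are the functions $\Ind_S^K(\theta)$,
where $\theta$ is a virtual character of $S$. The group $\Lambda(K)$ has rank
$n$ and is a direct summand of the group of all virtual characters.

{\rm (b)} If $\chi\in\Lambda(K)$, then $\chi(u_j)/|C_K(u_j)|_{p'}$ is an
algebraic integer for all $j$.
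\end{lem}

\begin{proof} Clearly $\Ind_S^K(\theta)\in\Lambda(K)$. Conversely, let
$\chi\in\Lambda(K)$. Brauer's induction theorem gives
$1=\sum_E\Ind_E^K(\varphi_E)$, with nilpotent subgroups $E$ and virtual
characters $\varphi_E$. Hence $\chi=\sum_E\Ind_E^K(\varphi_E\cdot\chi|_E)$.
Write $E=E_p\times E_{p'}$ and $\varphi_E\cdot\chi|_E=
\sum_\mu\theta_\mu\boxtimes\mu$, where $\mu$ runs over $\Irr(E_{p'})$ and the
$\theta_\mu$ are virtual characters of $E_p$. This function vanishes outside
$E_p$, so $\theta_\mu=\mu(1)\theta_1$ for all $\mu$, and the function equals
$\Ind_{E_p}^E(\theta_1)$. As $E_p$ is conjugate to a subgroup of $S$, the
first claim follows. Every class function supported on $p$-elements is
induced from a class function on $S$, so the rank is $n$. The quotient of the
group of virtual characters by $\Lambda(K)$ is torsion-free, which completes
(a).

For (b), we have $\Ind_S^K(\theta)(u_j)=\sum_v|C_K(u_j)|\,|C_S(v)|^{-1}
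\theta(v)$, where $v$ represents the classes of $S$ which fuse to the class
of $u_j$. Each $|C_S(v)|$ is a power of $p$ dividing $|C_K(u_j)|$.
\end{proof}

\begin{lem} \label{crit} Let $\chi_1,\ldots,\chi_n\in\Lambda(K)$ satisfy
$\Gram(\chi_i)=\prod_j|C_K(u_j)|_{p'}$. Then $\chi_1,\ldots,\chi_n$ is a
$\Z$-basis of $\Lambda(K)$.
\end{lem}

\begin{proof} Put $c=\prod_j|C_K(u_j)|$. Let $\psi_1,\ldots,\psi_n$ be a
$\Z$-basis of $\Lambda(K)$ and let $\delta=\Gram(\psi_i)$, a positive
integer. By Lemma~\ref{brauer}(b), $\det(\psi_i(u_j))=\alpha c_{p'}$ with
$\alpha$ an algebraic integer. Hence
\[ \delta=c^{-1}\,|\det(\psi_i(u_j))|^2=\alpha\bar\alpha\,c_{p'}/c_p.\]
So $\alpha\bar\alpha$ is rational, hence an integer, and $c_{p'}$ divides
$\delta$. The $\chi_i$ generate a subgroup of some finite index $k$, and
$c_{p'}=\Gram(\chi_i)=k^2\delta$. This forces $k=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
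\section{Generalized Green functions and duality} \label{sec3}

We return to $G$ and $F$; the prime $p$ is arbitrary in this section. We
identify $\overline{\Q}_\ell$ with $\C$. Put $\Lambda=\Lambda(G^F)$, and let
$\cC=\C\Lambda$ be the space of unipotently supported class functions. Let
$\cU$ be a set of representatives for the unipotent classes of $G^F$. For
$u\in\cU$ we set $A(u)=C_G(u)/C_G^\circ(u)$ and $a_u=|A(u)^F|$, so that
$|C_{G^F}(u)|=a_u|C_G^\circ(u)^F|$.

If $Z$ is an $F$-stable union of unipotent classes of $G$, we put
$\cU(Z)=\cU\cap Z$ and write $\cC(Z)$ for the space of all $f\in\cC$ supported
on $Z$. A {\em closed set} will mean such a union which is Zariski closed. The
symbols $\cO,\cO'$ denote $F$-stable unipotent classes of $G$, and
$\partial\cO=\overline{\cO}\setminus\cO$.

The Alvis--Curtis--Kawanaka duality $D=D_G$ is given by
\begin{equation} \label{dual}
D(f)(g)=\sum_{P\ni g}(-1)^{r(P)}\,|U_P^F|^{-1}\sum_{x\in U_P^F}f(gx).
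\end{equation}
Here $P$ runs over the $F$-stable parabolic subgroups containing $g$, $U_P$ is
the unipotent radical, and $r(P)$ is the semisimple $\F_q$-rank of $P/U_P$.
The map $D$ is an isometric involution which preserves virtual characters and
commutes with Harish-Chandra induction \cite[Chap.~8]{DM}. It preserves $\cC$
by \eqref{dual}. Let $\cV_\cO$ be the space of all $f\in\cC$ with the following
two properties, taken from \cite[Proposition~4.6]{GH}.
\begin{itemize}
\item[(V1)] $f$ vanishes outside $\overline{\cO}$.
\item[(V2)] $D(f)$ vanishes on every class $\cO'$ such that
$\cO\not\subseteq\overline{\cO'}$.
\end{itemize}
We set $\Lambda_\cO=\Lambda\cap\cV_\cO$.

Let $\cI$ be the set of $F$-stable pairs $\iota=(\cO_\iota,\cE_\iota)$, where
$\cE_\iota$ is an irreducible equivariant local system on the unipotent class
$\cO_\iota$, and let $\cI(Z)=\{\iota\mid\cO_\iota\subseteq Z\}$. The
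generalized Springer correspondence \cite{L84} divides $\cI$ into
{\em blocks}. A block comes with an $F$-stable Levi subgroup $L$ carrying a
cuspidal pair, and with the group $W=N_G(L)/L$. For $\iota$ in this block, put
\[ d_\iota=\dim Z^\circ(L),\qquad
b_\iota=\tfrac12(\dim G-\dim\cO_\iota-d_\iota).\]
Twisting by $w\in W$ gives an $F$-stable Levi subgroup $L_w$ and a
{\em generalized Green function} $Q_w\in\cC$ (see \cite[8.3]{L85}), which
depends only on the $F$-conjugacy class of $w$. We have
$|Z^\circ(L_w)^F|=z_w(q)$, where $z_w(t)$ is a product of cyclotomic
polynomials, of total degree $\dim Z^\circ(L)$. Let $C_{W,F}(w)$ be the
stabilizer of $w$ for $F$-conjugation.

\begin{thm}[Lusztig \protect{\cite[9.11 and \S 24]{L85}}; see \cite{L12} for
bad primes] \label{green} With suitable normalizations, the following hold.
\begin{itemize}
\item[(a)] The $Q_w$, for all blocks and all $F$-classes of the corresponding
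groups $W$, are an orthogonal basis of $\cC$, and $\langle Q_w,Q_w\rangle=
|C_{W,F}(w)|/z_w(q)$.
\item[(b)] For $\iota$ in a given block, let $\varphi_\iota$ be the function on
$W$ obtained by extending the corresponding irreducible character to the coset
$WF$. The $\varphi_\iota$ are an orthonormal basis of the $F$-class functions
on $W$. The function
\[ X_\iota=|W|^{-1}\sum_{w\in W}\varphi_\iota(w)\,Q_w\]
vanishes outside $\overline{\cO}_\iota$ and agrees on $\cO_\iota$ with
$q^{b_\iota}Y_\iota$. Here $Y_\iota\in\cC(\cO_\iota)$ is the characteristic
function of $\cE_\iota$.
\item[(c)] For each $\cO$, the matrix $\bigl(a_u^{-1/2}Y_\iota(u)\bigr)$, with
$\iota\in\cI(\cO)$ and $u\in\cU(\cO)$, is square and unitary.
\end{itemize}
\end{thm}

This normalization of $X_\iota$ is the one denoted $\widetilde{\mathcal
X}_\iota$ in \cite{DLM03}, \cite{DLM14}. Define a matrix $\Omega(t)$ over
$\C(t)$ by
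\[ \Omega_{\iota,\kappa}(t)=|W|^{-1}\sum_{w\in W}\varphi_\iota(w)\,
\overline{\varphi_\kappa(w)}\,z_w(t)^{-1}\]
if $\iota,\kappa$ lie in the same block, and $\Omega_{\iota,\kappa}=0$
otherwise. Then $\langle X_\iota,X_\kappa\rangle=\Omega_{\iota,\kappa}(q)$.
Write $\Delta_Z(t)$ for the principal minor of $\Omega(t)$ indexed by $\cI(Z)$.
The next result amounts to taking determinants in the matrix equation of
\cite[24.4]{L85}.

\begin{prop} \label{det} Let $Z$ be a closed set. Then the $X_\iota$ with
$\iota\in\cI(Z)$ are a basis of $\cC(Z)$, and
\begin{equation} \label{minor}
\Delta_Z(q)=\prod_{\iota\in\cI(Z)}q^{2b_\iota}\,\prod_{u\in\cU(Z)}
|C_G^\circ(u)^F|^{-1}.
\end{equation}
Furthermore, $\det\Omega(q)^{-1}=\prod_{u\in\cU}|C_G^\circ(u)^F|_{p'}$.
\end{prop}

\begin{proof} By Theorem~\ref{green}(c), the $Y_\iota$ with $\iota\in\cI(Z)$
are a basis of $\cC(Z)$. They arise by a unitary matrix from the functions
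$a_u^{1/2}1_u$, where $1_u$ is the indicator function of the $G^F$-class of
$u\in\cU(Z)$. These functions are orthogonal, of squared norm
$|C_G^\circ(u)^F|^{-1}$. By Theorem~\ref{green}(b), the $X_\iota$ arise from
the $q^{b_\iota}Y_\iota$ by a unitriangular matrix. This proves the first
assertion and \eqref{minor}.

On the other hand, the full family $(X_\iota)_{\iota\in\cI}$ arises by a
unitary matrix from the orthogonal functions $|C_{W,F}(w)|^{-1/2}Q_w$. Hence
$\det\Omega(q)^{-1}=\prod z_w(q)$, the product being taken over all blocks and
all $F$-classes. This is an integer prime to $p$. By \eqref{minor}, it differs
from $\prod_{u\in\cU}|C_G^\circ(u)^F|$ by a power of $p$, so it is the
$p'$-part of that number.
\end{proof}

Let $\varepsilon_G$ and $\varepsilon_w$ be $-1$ raised to the $\F_q$-rank of
$G$ and of $Z^\circ(L_w)$, respectively. The following fact is well known for
large $p$; see \cite[\S 8]{L92}, \cite{DLM03}. We give a proof which is valid
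for all $p$ and $q$.

\begin{lem} \label{dualQ} We have $D(Q_w)=\varepsilon_G\varepsilon_wQ_w$.
Consequently,
\[ \langle D(X_\iota),X_\kappa\rangle=\varepsilon_G\,q^{-d_\iota}\,
\Omega_{\iota,\kappa}(q^{-1})\qquad\text{for all $\iota,\kappa\in\cI$}.\]
\end{lem}

\begin{proof} Call a Levi subgroup {\em split} if it is an $F$-stable
complement in an $F$-stable parabolic subgroup. Harish-Chandra induction from a
split Levi subgroup sends a generalized Green function to the one attached to
the same data. This follows from the transitivity of induction
\cite[4.2]{L85} and the trace formula: the two complexes concerned are
intersection cohomology extensions of the same local system on a dense open
part of their support, and their Frobenius structures agree there.

Let $M$ be the centralizer of the maximal $\F_q$-split subtorus of
$Z^\circ(L_w)$. It is a split Levi subgroup containing $L_w$, and $Z^\circ(M)$
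has the same $\F_q$-rank as $Z^\circ(L_w)$. Thus $Q_w$ is Harish-Chandra
induced from a generalized Green function $Q$ of $M^F$. Let $M'$ be a proper
split Levi subgroup of $M$. The generalized Green functions of $M'$ belong to
Levi subgroups whose connected centers have larger $\F_q$-rank than
$Z^\circ(M)$. These are not $M^F$-conjugate to $L_w$. By
Theorem~\ref{green}(a), $Q$ is therefore orthogonal to all unipotently
supported functions induced from $M'$. So all proper Harish-Chandra
restrictions of $Q$ vanish, and \eqref{dual} gives
$D_M(Q)=\varepsilon_G\varepsilon_wQ$. Inducing to $G^F$ proves the first
claim.

The $\F_q$-rank of $Z^\circ(L_w)$ is the multiplicity of $t-1$ in $z_w(t)$.
Hence $z_w(t^{-1})=\varepsilon_w\,t^{-\dim Z^\circ(L)}z_w(t)$, and the second
claim follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kawanaka's conjecture} \label{sec4}

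Throughout this section, $p$ is good for $G$. Fix an $F$-stable maximal torus
$T$ in an $F$-stable Borel subgroup $B=TU$, and a non-trivial character $\psi$
of $\F_q^+$. We recall the construction of GGGR's; see \cite{K2},
\cite[\S 5]{T16}, \cite[\S 2]{G21}. The weighted Dynkin diagram of $\cO$
defines a grading $\fg=\bigoplus_i\fg(i)$ of the Lie algebra, a Levi subgroup
$L_0$ with Lie algebra $\fg(0)$, and $F$-stable subgroups $U\supseteq U_1
\supseteq U_2\supseteq U_3$, where $U_i$ is generated by the root subgroups of
weight at least $i$. We have $U_2\subseteq\overline{\cO}$ and
$U_2/U_3\cong\fg(2)$. The group $L_0$ has a dense orbit on the dual space
$\fg(2)^*$. The characters of the GGGR's attached to $\cO$ are the functions
\begin{equation} \label{gggr}
[U_1^F:U_2^F]^{-1/2}\,\Ind_{U_2^F}^{G^F}(\psi\circ\lambda),
\end{equation}
where $\lambda$ is a rational point of this orbit. The $L_0^F$-orbits of such
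$\lambda$ correspond bijectively to the $G^F$-classes in $\cO^F$, and we denote
the resulting characters by $\gamma_u$ for $u\in\cU(\cO)$. The labelling
involves auxiliary choices, which play no role here.

\begin{conj}[Kawanaka \protect{\cite[(3.3.1)]{K1}}] \label{Kconj} The family
$(\gamma_u)_{u\in\cU}$ is a $\Z$-basis of $\Lambda$.
\end{conj}

The good prime $p$ is {\em acceptable} for $G$ (see \cite{Let}, \cite{T16})
provided that the following three conditions hold.
\begin{itemize}
\item The character group of $T$ modulo the root lattice, and the cocharacter
group modulo the coroot lattice, have no $p$-torsion.
\item $\fg$ has a non-degenerate $G$-invariant bilinear form.
\item $p$ is very good for each Levi subgroup which carries a cuspidal pair.
\end{itemize}
Let $(X_\iota^\vee)$ be the basis of $\cC$ dual to $(X_\iota)$. Explicitly,
$X_\iota^\vee=|W|^{-1}\sum_wz_w(q)\varphi_\iota(w)Q_w$.

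\begin{thm}[Lusztig \protect{\cite[7.3, 7.5]{L92}}, Taylor
\protect{\cite[Theorem~11.13]{T16}}] \label{formula} Let $p$ be acceptable for
$G$ and let $q$ be any power of $p$. For a suitable labelling of the
$\gamma_u$ and all $\iota\in\cI$, we have
\[ \sum_{u\in\cU(\cO_\iota)}a_u^{-1}\,Y_\iota(u)\,\gamma_u=
\zeta_\iota\,D(X_\iota^\vee)+\sum_{\kappa\,:\;\cO_\iota\subseteq
\partial\cO_\kappa}c_{\iota,\kappa}\,D(X_\kappa^\vee),\]
where $\zeta_\iota$ is a root of unity and $c_{\iota,\kappa}\in\C$.
\end{thm}

In the original statement, a twist by the sign character of $W$ appears in
place of $D$; the two forms are equivalent by Lemma~\ref{dualQ}. The present
form is that of \cite[\S 6]{DLM03} and \cite[\S 2]{DLM14}. The
$c_{\iota,\kappa}$ are known, but we shall not need them.

\begin{prop} \label{gram} Let $p$ be acceptable for $G$. Then
$\gamma_u\in\Lambda_\cO$ for $u\in\cU(\cO)$, and
\[ \Gram(\gamma_u)_{u\in\cU}=\prod_{u\in\cU}|C_{G^F}(u)|_{p'}.\]
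\end{prop}

\begin{proof} The first assertion is known (see \cite{L92},
\cite[Scholium~2.3]{DLM14}), and follows quickly. Property (V1) holds because
$U_2\subseteq\overline{\cO}$. By Theorems~\ref{green}(c) and \ref{formula},
$D(\gamma_u)$ is a combination of functions $X_\kappa^\vee$ with $\cO\subseteq
\overline{\cO}_\kappa$. If $\cO\not\subseteq\overline{\cO'}$, it is therefore
orthogonal to $\cC(\overline{\cO'})$. This gives (V2).

Let $\Gamma_\iota$ be the left hand side in Theorem~\ref{formula}. By
Theorem~\ref{green}(c), the $\Gamma_\iota$ arise from the
$a_u^{-1/2}\gamma_u$ by a unitary matrix. They also arise from the
$D(X_\iota^\vee)$ by a triangular matrix whose diagonal entries have absolute
value $1$. Now $D$ is an isometry, and dual bases have reciprocal Gram
determinants. By Proposition~\ref{det}, we obtain
\[ \Gram(\gamma_u)\prod_{u\in\cU}a_u^{-1}=\Gram(X_\iota^\vee)=
\det\Omega(q)^{-1}=\prod_{u\in\cU}|C_G^\circ(u)^F|_{p'}.\]
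It remains to note that $a_u$ is prime to $p$. Indeed, the component groups of
the adjoint group have orders divisible only by bad primes
\cite[\S 13.1]{Ca}, and $A(u)$ is an extension of such a group by a quotient
of the $p'$-group $Z(G)/Z^\circ(G)$.
\end{proof}

A good prime need not be acceptable, as the example of $\SL_p$ shows. The
following construction repairs this. Let $\Gsc$ be the simply connected cover
of the derived subgroup of $G$, with the Frobenius map lifting $F$.

\begin{lem} \label{cover} There is a connected reductive group $H$ with
derived subgroup $\Gsc$, and an extension of $F$ to a Frobenius map of $H$,
such that $p$ is acceptable for $H$ and $H^F$ is the direct product of $\Gsc^F$
and a central $p'$-group.
\end{lem}

\begin{proof} Write $\Gsc=\prod_iG_i$ with simple factors $G_i$. If $G_i$ is
not of type $A$, put $H_i=G_i$; then $p$ is very good for $H_i$. If
$G_i=\SL_n$, write $n=p^am$ with $p\nmid m$ and put
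\[ H_i=\{(g,t)\in\GL_n\times\mathbb{G}_{\mathrm m}\mid\det g=t^m\}.\]
The map $\SL_n\times\mathbb{G}_{\mathrm m}\rightarrow H_i$, $(g,s)\mapsto
(sg,s^{p^a})$, is a bijective homomorphism which identifies $\SL_n$ with the
derived subgroup. The projection $H_i\rightarrow\GL_n$ is a separable isogeny,
so the trace form gives a non-degenerate invariant form on the Lie algebra of
$H_i$. The characters modulo roots form the group $\Z^2/\Z(n,-m)$, whose
torsion subgroup has order $m$. The cocharacters modulo coroots are
torsion-free.

Set $H=\prod_iH_i$. A Levi subgroup carrying a cuspidal pair can have a
component of type $A_{d-1}$ only if $p\nmid d$; see \cite[10.3]{L84}. Hence $p$
is acceptable for $H$.

The map $F$ permutes the $G_i$. Between two factors $\SL_n$, it is composed of
the standard $q$-power map, an inner automorphism and possibly the
transpose-inverse. Use the same formula on $\GL_n$, and let $t\mapsto t^{-q}$
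or $t\mapsto t^q$ according as the transpose-inverse occurs or not. This
extends $F$ to a Frobenius map of $H$. As an abstract group, $H$ is the direct
product of $\Gsc$ and the $F$-stable central torus formed by the elements
$(s,s^{p^a})$. Taking fixed points gives the last assertion.
\end{proof}

\begin{thm} \label{main} Let $G$ be any connected reductive group over $\F_q$
for which $p$ is good. Then Conjecture~\ref{Kconj} holds. Moreover,
$\gamma_u\in\Lambda_\cO$ for all $u\in\cU(\cO)$.
\end{thm}

\begin{proof} Let $H$ be as in Lemma~\ref{cover}. The theorem holds for $H$, by
Proposition~\ref{gram} and Lemma~\ref{crit}. Let $\pi\colon H^F\rightarrow
\Gsc^F\rightarrow G^F$ be the projection followed by the natural map. It is
bijective on unipotent elements. The groups $H$ and $G$ have the same adjoint
group. So we can identify their root subgroups, their unipotent classes
together with the closure relation, and the unipotent radicals of their
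parabolic subgroups, compatibly with $F$ and $\pi$. In particular, $U^F$ is a
Sylow $p$-subgroup of both $H^F$ and $G^F$.

Let $\pi_*$ be the adjoint of the map $f\mapsto f\circ\pi$ on class functions.
By Frobenius reciprocity,
\[ \pi_*\Ind_{U^F}^{H^F}(\theta)=\Ind_{U^F}^{G^F}(\theta)\]
for each class function $\theta$ on $U^F$. By Lemma~\ref{brauer}(a), $\pi_*$
maps $\Lambda(H^F)$ onto $\Lambda$. By \eqref{gggr}, it maps the GGGR
characters of $H^F$ attached to $\cO$ onto those of $G^F$. Hence the
$\gamma_u$ generate $\Lambda$. Since $|\cU|$ is the rank of $\Lambda$, they
form a basis.

Finally, \eqref{dual} shows that $D_G(f)\circ\pi$ and $D_H(f\circ\pi)$ agree
on unipotent elements. Taking adjoints, we see that $\pi_*$ commutes with
duality on unipotently supported functions. It also preserves the property of
vanishing on a given unipotent class of the algebraic group. So (V1) and (V2)
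pass from $H$ to $G$.
\end{proof}

In particular, the sufficient condition of \cite[Lemma~4.2]{GH} is always
satisfied:

\begin{cor} There are virtual characters $\rho_u$ of $G^F$, for $u\in\cU$, such
that $\langle\rho_u,\gamma_v\rangle=\delta_{uv}$ for all $u,v\in\cU$.
\end{cor}

\begin{proof} By Theorem~\ref{main} and Lemma~\ref{brauer}(a), the $\gamma_u$
are part of a basis of the lattice of all virtual characters, and this lattice
is self-dual.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vanishing properties and bad primes} \label{sec5}

We now allow $p$ to be arbitrary and study the modules $\Lambda_\cO$. The idea
of obtaining substitutes for GGGR's from the substitution $q\mapsto q^{-1}$ in
Lusztig's algorithm goes back to Geck \cite{G96}, \cite{G99}; see also
\cite{GM}. Our concern is the integrality of such functions. For a closed set
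$Z$, let $D_Z$ be the endomorphism of $\cC(Z)$ which sends $f$ to the
restriction of $D(f)$ to $Z$.

\begin{lem} \label{minors}
{\rm (a)} For each closed set $Z$, we have $\det D_Z=\pm q^k$ with $k\in\Z$.

{\rm (b)} If $f\in\cC(\overline{\cO})$ and $D(f)$ vanishes on $\partial\cO$,
then $f\in\cV_\cO$.
\end{lem}

\begin{proof} We replace $F$ by $F^m$, where $m\equiv1\bmod N$ and $N$ is
sufficiently divisible. Then $F^m$ and $F$ act in the same way on the finite
set of all pairs $(\cO,\cE)$ and on the groups $W$ and $A(u)$. So $\cI$, the
$\varphi_\iota$, the $z_w(t)$ and hence $\Omega(t)$ are unchanged. We may also
assume that $aF(a)\cdots F^{m-1}(a)=a$ for all $a\in A(u)$ and $u\in\cU$. Then
$\cU$ also represents the unipotent classes of $G^{F^m}$. Finally, by the
order formula for finite reductive groups, we may assume that
$|C_G^\circ(u)^{F^m}|=h_u(q^m)$, where $h_u(t)$ is a power of $t$ times a
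product of cyclotomic polynomials and does not depend on $m$.

(a) Formula \eqref{minor} holds at each of the values $q^m$. So
$\Delta_Z(t)$ is a power of $t$ divided by $\prod_{u\in\cU(Z)}h_u(t)$. It
follows that $\Delta_Z(t^{-1})/\Delta_Z(t)$ is a power of $t$, up to sign. By
Lemma~\ref{dualQ}, we have
\[ \det D_Z=\frac{\det\bigl(\langle D(X_\iota),X_\kappa\rangle
\bigr)_{\iota,\kappa\in\cI(Z)}}{\Delta_Z(q)}=
\frac{\Delta_Z(q^{-1})}{\Delta_Z(q)}\prod_{\iota\in\cI(Z)}
\varepsilon_G\,q^{-d_\iota},\]
and (a) follows.

(b) Put $J=\cI(\partial\cO)$. For $\iota\in\cI(\cO)$ and $\kappa\in\cI$,
consider the rational function
\[ R_{\iota,\kappa}=\Omega_{\iota,\kappa}-\Omega_{\iota,J}\,
\Omega_{J,J}^{-1}\,\Omega_{J,\kappa},\]
where the subscript $J$ indicates a submatrix. Its value at $q$ is
$\langle X_\iota-X',X_\kappa\rangle$, where $X'$ is the orthogonal projection
of $X_\iota$ on $\cC(\partial\cO)$. Now $X_\iota-X'$ is supported on $\cO$.
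So $R_{\iota,\kappa}(q)=0$ whenever $\cO\not\subseteq\overline{\cO}_\kappa$.
The same holds at every $q^m$, and therefore $R_{\iota,\kappa}=0$ for these
$\kappa$.

By (a), there is a unique $X''\in\cC(\partial\cO)$ such that $D(X_\iota-X'')$
vanishes on $\partial\cO$, and $\Omega_{J,J}(q^{-1})$ is invertible. Solving
for $X''$ by means of Lemma~\ref{dualQ}, we find
\[ \langle D(X_\iota-X''),X_\kappa\rangle=\varepsilon_G\,q^{-d_\iota}\,
R_{\iota,\kappa}(q^{-1})\qquad\text{for all $\kappa\in\cI$}.\]
Thus $D(X_\iota-X'')$ is orthogonal to $\cC(\overline{\cO'})$ whenever
$\cO\not\subseteq\overline{\cO'}$. This means that $X_\iota-X''\in\cV_\cO$.
A function $f$ as in (b) agrees on $\cO$ with a linear combination of these
elements of $\cV_\cO$. The difference lies in the kernel of
$D_{\partial\cO}$, which is zero.
\end{proof}

\begin{prop} \label{index} The sum of the modules $\Lambda_\cO$ is direct, and
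its index in $\Lambda$ is a power of $p$.
\end{prop}

\begin{proof} Let $\xi$ be a root of unity of order $|G^F|_p$ and let
$R=\Z[1/p,\xi]$. For $u\in\cU$, put $e_u=|C_{G^F}(u)|\,1_u$. We claim that the
$e_u$ are an $R$-basis of $R\Lambda$. By Lemma~\ref{brauer}(b), $\Lambda$ lies
in their $R$-span. Conversely, $e_u=\sum_{\rho\in\Irr(G^F)}
\overline{\rho(u)}\rho$ has coefficients in $R$ and lies in $\C\Lambda$. Since
$\Lambda$ is a direct summand of the group of virtual characters,
$e_u\in R\Lambda$.

As $D$ preserves $R\Lambda$, Lemma~\ref{minors}(a) shows that $D_Z$ is an
automorphism of $\bigoplus_{u\in\cU(Z)}Re_u$ for each closed set $Z$. Given
$u\in\cU(\cO)$, we can therefore subtract from $e_u$ an $R$-linear combination
of the $e_v$ with $v\in\cU(\partial\cO)$ to obtain a function $e_u'$ whose
dual vanishes on $\partial\cO$. By Lemma~\ref{minors}(b), $e_u'\in\cV_\cO$.
The $e_u'$ are again an $R$-basis of $R\Lambda$. Since $D_{\partial\cO}$ is
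injective, an element of $\cV_\cO$ is determined by its restriction to $\cO$.
So the $e'_u$ with $u\in\cU(\cO)$ are a basis of $\cV_\cO$, and
\[ R\Lambda=\bigoplus_\cO\,(R\Lambda\cap\cV_\cO).\]

The Galois group of $\Q(\xi)/\Q$ acts on $R\Lambda=R\otimes\Lambda$ through
the first factor, and this action commutes with $D$. If $\sigma(\xi^k)=\xi$,
then $(\sigma f)(g)=\sigma(f(g^k))$ for $f\in R\Lambda$ and unipotent $g$. As
$k$ is prime to $p$, the elements $g^k$ and $g$ are conjugate in $G$; see
\cite[\S 2]{L09}. Hence $\sigma$ preserves each summand above. The components
of an element of $\Lambda$ are therefore Galois invariant, so they lie in
$\Z[1/p]\Lambda_\cO$. Since $\Lambda$ is finitely generated, the assertion
follows.
\end{proof}

\begin{prop} \label{bad} If $p$ is bad for $G$, then there is some
$\theta\in\Irr(U^F)$ such that $\Ind_{U^F}^{G^F}(\theta)$ does not lie in
$\sum_\cO\Lambda_\cO$.
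\end{prop}

\begin{proof} Let $B=TU$ be as in Section~4 and let $l$ be the semisimple rank
of $G$. Let $V\subseteq U$ be generated by the root subgroups of the non-simple
positive roots. Then $U^F/V^F$ is elementary abelian of order $q^l$. An element
of $U$ is regular exactly when all its simple root coordinates are non-zero,
and then $B$ is the only Borel subgroup containing it; see
\cite[\S 5.1]{Ca}.

Fix a regular element $u\in U^F$. Its $U$-class lies in $uV$, so
$\dim C_U(u)\geq l$. Since $p$ is bad, Springer \cite[Theorem~4.12]{Spr} shows
that $u\notin C_G^\circ(u)$. Consequently,
\[ \sum_{\theta\in\Irr(U^F)}|\theta(u)|^2=|C_{U^F}(u)|>
|C_U^\circ(u)^F|\geq q^l.\]
The characters of $U^F/V^F$ contribute just $q^l$ to this sum. So we can choose
$\theta\in\Irr(U^F)$ which is non-trivial on $V^F$ and has $\theta(u)\neq0$.

Let $\Theta=\{\theta\lambda\mid\lambda\in\Irr(U^F/V^F)\}$. For a class function
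$\varphi$ on $U^F$, put
\[ \varphi_\Theta=\sum_{\theta'\in\Theta}\langle\varphi,\theta'\rangle\,\theta'
\qquad\text{and}\qquad
m(\varphi)=\sum_{\theta'\in\Theta}\langle\varphi,\theta'\rangle.\]
The map $\varphi\mapsto\varphi_\Theta$ commutes with multiplication by each
$\lambda$, hence with multiplication by the indicator function of any coset of
$V^F$. So, if $\varphi$ vanishes on a coset, then $\varphi_\Theta$ vanishes
there too. This has two consequences.
\begin{itemize}
\item[(i)] If $\varphi$ is constant on $V^F$, then $m(\varphi)=0$. Indeed,
$1\notin\Theta$, so we may assume that the constant is zero. Then
$m(\varphi)\theta(1)=\varphi_\Theta(1)=0$.
\item[(ii)] If $\varphi$ is a virtual character vanishing on $uV^F$, then $p$
divides $m(\varphi)$. Indeed, $\sum_{\theta'}\langle\varphi,\theta'\rangle\,
\theta'(u)/\theta(u)=0$, and each quotient $\theta'(u)/\theta(u)$ is a $p$th
root of unity. Now reduce modulo $1-e^{2\pi i/p}$.
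\end{itemize}

Put $\chi=\Ind_{U^F}^{G^F}(\theta)$. On the regular elements of $U^F$, this
character agrees with $\varphi_1=\sum_{t\in T^F}\theta^t$, since any element of
$G$ which conjugates a regular element of $U$ into $U$ lies in $B$. The integer
$m(\varphi_1)$ is the order of the stabilizer of $\Theta$ in $T^F$, so it is
prime to $p$.

Suppose that $\chi=\sum_\cO\chi_\cO$ with $\chi_\cO\in\Lambda_\cO$. Let $\eta$
be the dual of the term belonging to the regular class. By (V2), $\eta$ is a
virtual character supported on regular unipotent elements. By (V1), $\chi$ and
$D(\eta)$ agree on these elements. For $v\in U^F$, set
\[ \varphi_2(v)=\sum_{P\supseteq B}(-1)^{r(P)}\,|U_P^F|^{-1}
\sum_{x\in U_P^F}\eta(vx),\]
where $P$ runs over $F$-stable parabolic subgroups. Up to sign, the term for
$P$ is the part of $\eta|_{U^F}$ on which $U_P^F$ acts trivially. So
$\varphi_2$ is a virtual character of $U^F$. If $v$ is regular, then
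$\varphi_2(v)=D(\eta)(v)=\varphi_1(v)$ by \eqref{dual}. Thus (ii) gives
$m(\varphi_1)\equiv m(\varphi_2)\bmod p$.

If $v\in V^F$ and $P\neq B$, then $vU_P$ contains no regular element. So only
$P=B$ contributes to $\varphi_2(v)$, and that contribution is independent of
$v$. By (i), $m(\varphi_2)=0$. Hence $p$ divides $m(\varphi_1)$, a
contradiction.
\end{proof}

\begin{thm} \label{allp} Let $G$ be any connected reductive group over $\F_q$,
in any characteristic $p$. Then $\bigoplus_\cO\Lambda_\cO$ is a submodule of
$p$-power index in $\Lambda$, and
\[ \Lambda=\bigoplus_\cO\Lambda_\cO\quad\Longleftrightarrow\quad
\text{$p$ is good for $G$}.\]
If $p$ is good, then the $\gamma_u$ with $u\in\cU(\cO)$ are a $\Z$-basis of
$\Lambda_\cO$.
\end{thm}

\begin{proof} The first assertion is Proposition~\ref{index}. For bad $p$, the
submodule is proper by Proposition~\ref{bad}. For good $p$,
Theorem~\ref{main} gives a basis of $\Lambda$ whose members lie in the
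respective modules $\Lambda_\cO$. Since the sum of these modules is direct, the
remaining assertions follow.
\end{proof}

\begin{rem} For good $p$, Theorem~\ref{allp} says that (V1) and (V2)
characterize the integral combinations of the GGGR characters attached to
$\cO$. When the center is connected and $p,q$ are large,
\cite[Proposition~4.6]{GH} goes on to single out the $\gamma_u$ themselves, as
the characters of degree $|G^F|q^{-\dim\cO/2}$ in $\Lambda_\cO$. That step uses
particular irreducible characters, and we do not extend it here.
\end{rem}

\end{document}
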